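\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mE}{\mathbb E}
\newcommand{\mF}{\mathbb F}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcT}{\mathcal T}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Approximate cohomology by counting]{An elementary proof of the approximate cohomology theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a vector space over $\mF_p$, and let $A$ be a map from $V$ to homogeneous polynomials of degree $d$ such that $A(u+v)-A(u)-A(v)$ has bounded rank. Kazhdan and Ziegler deduced from the inverse theorem for the Gowers norms that, when $d<p-1$, the map $A$ lies within bounded rank of an essentially unique linear map. We give a short self-contained proof by counting and linear algebra. It applies to polynomials whenever $d<p$, and its existence part applies to multilinear forms for every $p$.
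\end{abstract}

\maketitle

\section{Introduction}

Let $k=\mF_p$, let $V$ be a $k$-vector space, and let $M^d$ be the degree $d$ part of the ring $k[x_1,x_2,\dots]$. For a map $A$ from $V$ to another vector space put
\[
\partial A(u,v)=A(u+v)-A(u)-A(v).
\]
If $A:V\to M^d$ differs from a linear map by polynomials of bounded rank, then the values of $\partial A$ have bounded rank. Kazhdan and Ziegler \cite{KZ} proved the converse. The purpose of this paper is to give an elementary proof of their theorem. We first recall the terms in which it is stated.

\begin{definition}[Rank]
Let $d\ge2$. The \emph{rank} $r(P)$ of $P\in M^d$ is the least $n$ for which $P=\sum_{i=1}^nQ_iR_i$, with $Q_i,R_i$ homogeneous polynomials of positive degree over the algebraic closure $\bar k$.
\end{definition}

\begin{definition}[Linear maps of finite rank]
A linear map $V\to M^d$ has \emph{finite rank} if it is a finite sum of maps $v\mapsto Q(v)R$, where $R\in M^e$ for some $0<e<d$ and $Q:V\to M^{d-e}$ is linear. Such maps form a space $\Hom_f(V,M^d)$.
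\end{definition}

\begin{theorem}\label{main}
Let $2\le d<p$ and $r\ge0$. There is $R=R(r,p,d)$ with the following property. If $A:V\to M^d$ satisfies $r(\partial A(u,v))\le r$ for all $u,v\in V$, then some linear map $\chi:V\to M^d$ satisfies
\[
r(A(v)-\chi(v))\le R\qquad\text{for all }v\in V.
\]
Any two such maps $\chi$ differ by a linear map of finite rank.
\end{theorem}

\begin{remark}
In \cite{KZ} it is assumed that $d<p-1$ and that $V$ is countable. Some condition on $p$ is needed, by an example of Tao for $p=d=2$ recorded there. For multilinear forms our proof of existence needs no condition on $p$; see Proposition \ref{finite}.
\end{remark}

When $V$ acts trivially on $M^d$, the first approximate cohomology group $H^1_{\mathcal F}(V,M^d)$ of \cite{KZ} is the group of maps $A$ with $\partial A$ of bounded rank, modulo the maps of bounded rank. The theorem computes it.

\begin{corollary}
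If $2\le d<p$, then $H^1_{\mathcal F}(V,M^d)=\Hom(V,M^d)/\Hom_f(V,M^d)$.
\end{corollary}

The proof in \cite{KZ} rests on two deep results: the inverse theorem for the norm $U^{d+2}$ \cite{BTZ,TZ}, and the theorem that biased polynomials have bounded rank \cite{GT,BL}. The inverse theorem now has combinatorial proofs, by Gowers and Mili\'cevi\'c \cite{GM} and Mili\'cevi\'c \cite{M2}, and for $U^4$ also by Peluse \cite{Pe}. The proof in \cite{M2} studies approximately linear families of multilinear maps directly, using the bias--rank theorem, a multilinear Bogolyubov argument and an extension theory for maps on multilinear varieties. For matrices, that is for $d=2$, Green and Peluse \cite{GP} use the polynomial Freiman--Ruzsa theorem to obtain an error of rank $O_p(r+1)$ on a dense subset of $V$. They also report a manuscript of Albinhassan, Kelbel, Mercuri and Michalewski with a bound for matrices that is independent of $p$. We use none of these results. In exchange our bounds, though effective, are poor.

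The idea is easiest to see for matrices. Regard a column of $A(v)$ as a function $f$ of $v$. Then $\partial f(u,v)$ lies in the column space of $\partial A(u,v)$, which has at most $p^r$ elements. After one of boundedly many fixed columns is subtracted, $f$ is therefore additive on a positive proportion of pairs. A Balog--Szemer\'edi--Gowers argument corrects $f$ to a linear map $g$, on a subspace of bounded codimension. The main observation is that \emph{the corrections of different columns need not be compatible}. For fixed $v$, each error $f(v)-g(v)$ lies, with probability bounded below, in a random set of bounded size which is the same for all columns. Only boundedly many vectors can do this. So the error matrix has boundedly many distinct columns, and hence bounded rank. For $d$-linear forms we run the same argument modulo forms of bounded rank, once for each way of dividing the $d$ arguments into two groups.

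\begin{remark}
We believe that this observation (Lemma \ref{family}) and its use are new. The other ingredients are variants of known arguments, and we prove them in full. Statements close to Lemma \ref{bsg} form the first phase of \cite{M1,M2}. Our proof of that lemma combines dependent random choice \cite{Go,SSV}, Tao's device for long sums of popular differences \cite{Tao}, and Ruzsa's use of bounded torsion \cite{Ru}. The count in Lemma \ref{packing} is standard, and a version for random subspaces is used in \cite[\S3]{GP}. Inductions on types of partitions occur in \cite{Ja,Ka}. Lemma \ref{descent} is known with much better bounds \cite{LZ,BDLZ}, and the basis in Lemma \ref{retract} is a multilinear analogue of the big polynomial rings of \cite{ESS}. The use of polarization, of compactness and of the inequality \eqref{bias} follows \cite{KZ}.
\end{remark}

\section{Proof of Theorem \ref{main}}

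The constants implied by $O(1)$, by $\gg$ and by the word ``bounded'' depend only on $p,d,r$ and on the constants implicit in the hypotheses of the statement at hand. They are uniform in all spaces, maps and points that occur. The prime $p$ is arbitrary until we return to polynomials.

Let $W$ be a $k$-vector space and $J$ a finite set. A \emph{form in $w_J$} is a multilinear function of vectors $w_j\in W$, $j\in J$. A \emph{product} is a form $Q(w_I)B(w_{J\setminus I})$ with $\emptyset\ne I\subsetneq J$. The \emph{partition rank} $\|T\|$ of a form $T$ \cite{Na} is the least number of products with sum $T$. It is $\infty$ if there is no such sum, as for a nonzero linear form. By induction on $m$,
\begin{equation}\label{zeros}
\Pr_{w\in W^m}\big(T(w)\ne0\big)\ge2^{-m}
\end{equation}
whenever $W$ is finite and $T:W^m\to k$ is nonzero and affine in each argument.

\begin{proposition}\label{finite}
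Let $V$ and $W$ be finite-dimensional, and let $A$ be a map from $V$ to the $d$-linear forms on $W$ with $\|\partial A(u,v)\|=O(1)$ for all $u,v$. Then there is a linear map $\chi$ with $\|A(v)-\chi(v)\|=O(1)$ for all $v$.
\end{proposition}

In the next three lemmas $V$ is finite, and $Y$ is any $k$-vector space with a subadditive function $\|\cdot\|:Y\to[0,\infty]$ such that $\|0\|=0$ and $\|\lambda y\|=\|y\|$ for $\lambda\ne0$. We write $y\approx y'$ if $\|y-y'\|=O(1)$. A subset of $Y$ is \emph{small} if it is covered by $O(1)$ balls of radius $O(1)$. Sums, differences and unions of boundedly many small sets are small, as are bounded neighbourhoods of small sets.

\begin{lemma}\label{packing}
Let $(H_\omega)_{\omega\in\Omega}$ be a finite nonempty family of small sets. If every point of $Z\subset Y$ lies in $H_\omega$ for $\gg|\Omega|$ indices $\omega$, then $Z$ is small.
\end{lemma}

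\begin{proof}
Suppose that each $H_\omega$ is covered by $K$ balls of radius $K$, and that each point of $Z$ lies in at least $|\Omega|/K$ of the sets. A subset of $Z$ with mutual distances greater than $2K$ meets each $H_\omega$ in at most $K$ points, so it has at most $K^2$ points. The balls of radius $2K$ about a maximal such subset cover $Z$.
\end{proof}

Let $f:V\to Y$. We call $(v,y)\in V\times Y$ \emph{$s$-popular} for $f$ if
\[
y\approx\sum_{i=1}^s\big(f(a_i)-f(b_i)\big)
\quad\text{for $\gg|V|^{2s-1}$ solutions of}\quad
\sum_{i=1}^s(a_i-b_i)=v.
\]
We need two properties of this notion.
\begin{itemize}
\item[(P1)] For fixed $v$, $s$ and implied constants, the $y$ for which $(v,y)$ is $s$-popular form a small set.
\item[(P2)] Let $m=O(1)$. Suppose that for $\gg|V|^{m-1}$ tuples $(u_1,\dots,u_m)$ with sum $v$ there are $s$-popular pairs $(u_i,y_i)$ with $\sum y_i\approx y$. Then $(v,y)$ is $ms$-popular.
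\end{itemize}
The first is Lemma \ref{packing} with one ball for each solution. For the second, concatenating solutions for $u_1,\dots,u_m$ gives $\gg|V|^{m-1}|V|^{m(2s-1)}=|V|^{2ms-1}$ distinct solutions for $v$.

\begin{lemma}\label{bsg}
Suppose that $\partial f(u,v)\approx0$ for $\gg|V|^2$ pairs $(u,v)$. Then there are $s=O(1)$, a subspace $U\subset V$ of bounded codimension and a map $g:U\to Y$ such that $\partial g\approx0$ on all of $U^2$ and $(v,g(v))$ is $s$-popular for $f$ for every $v\in U$.
\end{lemma}

\begin{proof}
Put $\gamma(a)=(a,f(a))$.

\emph{Step 1. There is $S\subset V$ with $|S|\gg|V|$ such that $\gamma(a)-\gamma(b)$ is $4$-popular for all $a,b\in S$.}
By hypothesis there are at least $2\alpha|V|^2$ pairs $(a,z)$ with $f(a)-f(z)\approx f(a-z)$, where $\alpha\gg1$. Discard those whose difference $a-z$ occurs fewer than $\alpha|V|$ times. The remaining set $G$ has at least $\alpha|V|^2$ elements, and $\pm(\gamma(a)-\gamma(z))$ is $1$-popular for $(a,z)\in G$.

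Call $(a,b)$ \emph{bad} if $(a,z),(b,z)\in G$ for fewer than $\alpha^2|V|/20$ elements $z$. For random $z_0$ let $S_0=\{a:(a,z_0)\in G\}$, and let $\beta$ count the bad pairs in $S_0^2$. Then $\mE|S_0|^2\ge\alpha^2|V|^2$ and $\mE\beta\le\alpha^2|V|^2/20$. Fix $z_0$ with
\[
|S_0|^2-10\beta\ge\alpha^2|V|^2/2 .
\]
Let $S$ consist of the $a\in S_0$ with at most $|S_0|/3$ bad partners in $S_0$. Then $|S|\ge\frac7{10}|S_0|\gg|V|$. Given $a,b\in S$, there are at least $|S_0|/3$ elements $c$ for which neither $(a,c)$ nor $(b,c)$ is bad. Hence $(a,z),(c,z),(c,z'),(b,z')\in G$ for $\gg|V|^3$ triples $(z,c,z')$. Apply (P2) to the differences of $\gamma$ along the paths $a,z,c,z',b$.

\emph{Step 2. There is $\Gamma\subset V\times Y$ with $0\in\Gamma=-\Gamma$ whose projection $D$ to $V$ has size $\gg|V|$, and such that for bounded $m$ every element of the $m$-fold sumset $m\Gamma$ is $4m$-popular.}
Let $D$ be the set of $v$ with $|S\cap(S-v)|\ge|S|^2/(2|V|)$. Since $\sum_v|S\cap(S-v)|=|S|^2$, we have $|D|\ge|S|/2$. For $v\in D$ the differences $f(a+v)-f(a)$ with $a\in S\cap(S-v)$ form a small set, by Step 1 and (P1). So we can choose $y$ such that
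\begin{equation}\label{shift}
f(a+v)-f(a)\approx y\quad\text{for $\gg|V|$ elements }a\in S\cap(S-v).
\end{equation}
Let $\Gamma$ consist of the chosen pairs $(v,y)$, their negatives and $0$. All of these satisfy \eqref{shift}.

Let $(v,y)=\sum_{i=1}^m(v_i,y_i)$ with $(v_i,y_i)\in\Gamma$. Choose $a_i$ as in \eqref{shift} for each $(v_i,y_i)$, and put $a_{m+1}=a_1$. The $m$ pairs $\gamma(a_i+v_i)-\gamma(a_{i+1})$ are $4$-popular, and their sum is $(v,y')$ with $y'\approx y$. Once $a_1$ is fixed, their first coordinates determine $a_2,\dots,a_m$, so these coordinates run through $\gg|V|^{m-1}$ tuples. Now apply (P2).

\emph{Step 3. Construction of $g$.}
Let $U$ be the span of $D$; it has bounded codimension. In the Cayley graph of $U$ with generators $D$, the translates of $D$ by every third vertex of a shortest path are disjoint. Thus $U=mD$ with $m=\lceil3|V|/|D|\rceil=O(1)$. Choose $g_0:U\to Y$ with $g_0(0)=0$ and $(v,g_0(v))\in m\Gamma$.

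We have $(0,\partial g_0(u,v))\in3m\Gamma$, so the values of $\partial g_0$ form a small set by (P1). They therefore lie within distance $t=O(1)$ of a subspace $E$ spanned by $O(1)$ of them. All the pairs $(v,g_0(v)+e)$ with $e\in E$ belong to $m'\Gamma$ for some $m'=O(1)$, and so are $4m'$-popular. It remains to find $h:U\to E$ with $\partial h\approx\partial g_0$, since we can then take $g=g_0-h$.

If $E$ contains $e\ne0$ with $\|e\|\le2pt$, replace $E$ by a complement of $ke$ in $E$, and replace $t$ by $(2p+1)t$. After $O(1)$ repetitions there is no such $e$. Let $\epsilon(u,v)\in E$ be within $t$ of $\partial g_0(u,v)$. Whenever a signed sum of at most $2p$ values of $\partial g_0$ vanishes, so does the corresponding sum for $\epsilon$. Hence
\begin{gather*}
\epsilon(0,v)=0,\qquad \epsilon(u,v)=\epsilon(v,u),\qquad \textstyle\sum_{j=0}^{p-1}\epsilon(jv,v)=0,\\
\epsilon(u,v)+\epsilon(u+v,z)=\epsilon(u,v+z)+\epsilon(v,z).
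\end{gather*}
These identities say that the law $(u,e)+(v,e')=(u+v,\,e+e'+\epsilon(u,v))$ makes $U\times E$ an abelian group killed by $p$, that is, a $k$-vector space. Its projection onto $U$ has a linear section $v\mapsto(v,h(v))$, and then $\partial h=\epsilon$.
\end{proof}

We now correct many maps at once.

\begin{lemma}\label{family}
Let $(f_\xi)_{\xi\in X}$ be a finite nonempty family of maps $V\to Y$ such that $\{\partial f_\xi(u,v):\xi\in X\}$ is small for each $u,v$. Then there are $X'\subset X$ with $|X'|>(1-2^{-d})|X|$ and maps $h_\xi:V\to Y$, $\xi\in X'$, such that $\partial h_\xi\approx\partial f_\xi$ everywhere and
\[
\big|\{h_\xi(v):\xi\in X'\}\big|=O(1)\qquad\text{for each }v\in V.
\]
\end{lemma}

\begin{proof}
Suppose that each set in the hypothesis is covered by $K$ balls of radius $K$. Call $\xi,\eta$ \emph{close} if $\|\partial(f_\xi-f_\eta)(u,v)\|\le2K$ for at least $|V|^2/K^2$ pairs $(u,v)$. Among any $K+1$ indices, two share a ball at each $(u,v)$; since $\binom{K+1}2\le K^2$, some two are close. So a maximal set of pairwise non-close indices has at most $K$ members, and every $\xi$ is close to one of them, say $\xi^*$. The family $f_\xi-f_{\xi^*}$ again satisfies the hypothesis. It suffices to treat this family, as we may add $f_{\xi^*}$ to $h_\xi$ afterwards. We may thus assume that Lemma \ref{bsg} applies to every $f_\xi$. Let $U_\xi$ and $g_\xi$ be the resulting subspaces and maps.

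If $\sum_i\pm v_i=0$ is a relation with $O(1)$ terms, then
\begin{equation}\label{relation}
\Big\{\sum_i\pm f_\xi(v_i):\xi\in X\Big\}\quad\text{is small,}
\end{equation}
because the sum telescopes to a signed sum of $O(1)$ values of $\partial f_\xi$ at pairs that do not depend on $\xi$. We claim that for each $v$ the set
\[
Z(v)=\{f_\xi(v)-g_\xi(v):\ \xi\in X,\ v\in U_\xi\}
\]
is small. We may treat each of the boundedly many values of $s$ in Lemma \ref{bsg} separately. For a solution $\omega=(a_i,b_i)_{i\le s}$ of $\sum(a_i-b_i)=v$, let $H_\omega$ be a sufficiently large bounded neighbourhood of
\[
\Big\{f_\xi(v)-\sum_{i=1}^s\big(f_\xi(a_i)-f_\xi(b_i)\big):\xi\in X\Big\}.
\]
It is small by \eqref{relation}. Since $(v,g_\xi(v))$ is $s$-popular for $f_\xi$, every point of $Z(v)$ lies in $H_\omega$ for a proportion $\gg1$ of the $\omega$. The claim follows from Lemma \ref{packing}.

Next we pass from $U_\xi$ to $V$. Random vectors $e_1,\dots,e_n\in V$ fail to span $V/U_\xi$ with probability at most $|V/U_\xi|\,p^{-n}$. So we can fix $e_1,\dots,e_n$, with $n=O(1)$, which span $V/U_\xi$ for all $\xi$ in a set $X'$ of the required size. For $\xi\in X'$ choose linear forms $\lambda_{\xi,i}$ on $V$ such that $\pi_\xi v=v-\sum_i\lambda_{\xi,i}(v)e_i$ always lies in $U_\xi$. Define
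\[
h'_\xi(v)=\Big[f_\xi(v)-f_\xi(\pi_\xi v)-\sum_i\lambda_{\xi,i}(v)f_\xi(e_i)\Big]
+\Big[f_\xi(\pi_\xi v)-g_\xi(\pi_\xi v)\Big].
\]
Then $f_\xi-h'_\xi$ is the sum of $g_\xi\circ\pi_\xi$ and a linear map, so $\partial h'_\xi\approx\partial f_\xi$.

Fix $v$, and divide $X'$ into at most $p^n$ classes according to the values $\lambda_{\xi,i}(v)$. Within a class $u=\pi_\xi v$ is constant, the first bracket runs through a small set by \eqref{relation}, and the second lies in $Z(u)$. Hence the points $h'_\xi(v)$, $\xi\in X'$, are covered by $O(1)$ balls of bounded radius. Let $h_\xi(v)$ be the centre of one of these balls that contains $h'_\xi(v)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Write each product in $w_1,\dots,w_d$ as $Q(w_I)B(w_{I^c})$ with $d\notin I$, and call $I$ its \emph{type}. List the $2^{d-1}-1$ types in order of nondecreasing size. Fix a type $I$, and let $Y$ be the space of forms in $w_{I^c}$, with the partition rank. A $d$-linear form $T$ has slices $T(\xi)\in Y$ for $\xi\in W^I$, and is the same thing as a linear map $W^{\otimes I}\to Y$. It is a sum of $O(1)$ products of type $I$ exactly when its slices span a space of bounded dimension.

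Call $T$ \emph{negligible} if it is a sum of $O(1)$ products of types later than $I$. Then:
\begin{itemize}
\item[(a)] if $T$ is negligible, then $T(\xi)\approx0$ for all $\xi\in W^I$;
\item[(b)] if $B\in Y$ and $B\approx0$, then $Q(w_I)B$ is negligible for every $Q$.
\end{itemize}
Indeed, a later type is not contained in $I$ and omits $d$, so a product of that type is still a product when $w_I$ is fixed. This gives (a). For (b), expand $B$ into products; the resulting types strictly contain $I$.

Suppose that for all $u,v$ the form $\partial A(u,v)$ is the sum of a negligible form and a form $C(u,v)$ which is a sum of $O(1)$ products of type $I$. By hypothesis this holds for the first type. We shall find a map $N$ with $\|N(v)\|=O(1)$ such that all values of $\partial(A-N)$ are negligible. Then $A-N$ satisfies the same assumption for the next type. For the last type negligible means zero, so this will prove the proposition.

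For $\xi\in X=W^I$ put $f_\xi(v)=A(v)(\xi)$. By (a) we have $\partial f_\xi(u,v)\approx C(u,v)(\xi)$. The right side takes $O(1)$ values as $\xi$ varies, since $k$ is finite. Let $X'$ and $h_\xi$ be given by Lemma \ref{family}. By \eqref{zeros} no nonzero form in $w_I$ vanishes on $X'$. So there is $X''\subset X'$ whose associated pure tensors are a basis of $W^{\otimes I}$. Define the form $N(v)$ by
\[
N(v)(\xi)=h_\xi(v),\qquad\xi\in X''.
\]
These slices take $O(1)$ values, so $N(v)$ is a sum of $O(1)$ products of type $I$.

The slices of $T=C(u,v)-\partial N(u,v)$ span a space of bounded dimension. Choose a basis $B_1,\dots,B_m$ of it among the $T(\xi)$ with $\xi\in X''$, and write $T=\sum_iQ_i(w_I)B_i$. For $\xi\in X''$ we have $T(\xi)\approx\partial f_\xi(u,v)-\partial h_\xi(u,v)\approx0$. Thus every $B_i\approx0$, and $T$ is negligible by (b). So is $\partial(A-N)(u,v)$.
\end{proof}

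Two points separate Proposition \ref{finite} from the existence statement in Theorem \ref{main}. Rank was defined over $\bar k$, and there are infinitely many variables. The next two lemmas deal with these in turn.

\begin{lemma}\label{descent}
Let $W$ be finite-dimensional. If a $k$-valued $d$-linear form $T$ on $W$ is a sum of $O(1)$ products of $\bar k$-valued forms, then $\|T\|=O(1)$.
\end{lemma}

\begin{proof}
In this proof $Y$, $\approx$ and ``negligible'' refer to $\bar k$-valued forms; (a) and (b) remain true. Suppose that $T$ is $k$-valued and is the sum of a negligible form and a sum $C$ of $O(1)$ products of type $I$. By the same induction on types, it suffices to make $T$ negligible by subtracting $O(1)$ products of $k$-valued forms.

Choose slices $C(\xi_1),\dots,C(\xi_m)$ forming a basis of the $\bar k$-span of all slices of $C$, so that $m=O(1)$ and $C=\sum_iQ_i\,C(\xi_i)$. The forms $B_i=T(\xi_i)$ are $k$-valued, and $B_i\approx C(\xi_i)$ by (a). By (b),
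\begin{equation}\label{rational}
T=\sum_{i=1}^mQ_iB_i+T',\qquad T'\text{ negligible}.
\end{equation}
If all the $Q_i$ are $k$-valued, we are done. Otherwise some $Q_j(\xi)\notin k$. Raising values to the power $p$ preserves multilinearity and partition rank, and fixes $T(\xi)$ and the $B_i$. Hence
\[
\sum_i\big(Q_i(\xi)^p-Q_i(\xi)\big)B_i=T'(\xi)-T'(\xi)^p\approx0 .
\]
Solve for $B_j$ and substitute in \eqref{rational}. By (b) we get an expression of the same kind with $m-1$ terms. This can happen at most $m$ times.
\end{proof}

Now let $W$ be the space of finitely supported sequences in $k$. Let $\widehat\mcT$ be the space of all $d$-linear forms on $W$, and let $\mcT$ be the subspace of forms that depend on finitely many coordinates.

\begin{lemma}\label{retract}
There is a linear projection $\rho$ of $\widehat\mcT$ onto $\mcT$ which takes products to products.
\end{lemma}

\begin{proof}
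For each nonempty $J\subset\{1,\dots,d\}$ choose a set $\mcB_J$ of forms in $w_J$ which is a basis modulo sums of products. When $|J|=1$, let it contain the coordinate functions. A \emph{monomial} in $w_L$ is an expression $b_1\cdots b_n$ with $b_i\in\mcB_{J_i}$, where the $J_i$ partition $L$. We show by induction on $|L|$ that the monomials are a basis of the forms in $w_L$. That they span is immediate.

Suppose there is a nontrivial relation between them. Fix $j\in L$, and collect terms according to the factor $b$ that involves $w_j$. This gives $\sum_bQ_b\,b=0$, where each $Q_b$ that occurs is a nonzero scalar or, by induction, a nonzero form. Choose a term with $b\in\mcB_J$ and $J$ maximal, and fix $w_{L\setminus J}$ so that $Q_b\ne0$. Any term belonging to a set $J'\ne J$ becomes a product in $w_J$, since $j\in J\cap J'\ne J$. So a nontrivial combination of $\mcB_J$ is a sum of products, a contradiction.

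Let $\rho$ fix the monomials whose factors are all coordinate functions, and send the others to zero. This defines $\rho$ for every $L$, and $\rho(QB)=\rho(Q)\rho(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: existence]
For $P\in M^d$ let $\tilde P\in\mcT$ be the coefficient of $t_1\cdots t_d$ in $P(t_1w_1+\dots+t_dw_d)$. Then $\tilde P(x,\dots,x)=d!\,P(x)$. This operation takes a product of two homogeneous polynomials of positive degree to a sum of at most $2^d$ products. So Lemma \ref{descent} gives
\begin{equation}\label{polar}
r(P)=O(1)\quad\Longrightarrow\quad\|\tilde P\|=O(1).
\end{equation}
In particular Proposition \ref{finite} applies to $\tilde A:v\mapsto\widetilde{A(v)}$ on every finite subspace of $V$, with one bound $R$.

Give spaces of forms the topology of pointwise convergence. They are compact and multiplication is continuous, so $\Sigma=\{T\in\widehat\mcT:\|T\|\le R\}$ is compact. For a finite subspace $V'\subset V$, the maps $N:V\to\Sigma$ for which $\tilde A-N$ is linear on $V'$ form a nonempty closed subset of the compact space $\Sigma^V$. These subsets decrease as $V'$ grows, so they have a common point $N$.

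The map $\rho\circ(\tilde A-N)=\tilde A-\rho\circ N$ is linear and takes values in $\mcT$. Since $d<p$, we obtain a linear map $\chi:V\to M^d$ by setting
\[
\chi(v)=A(v)-\frac1{d!}\,\rho(N(v))(x,\dots,x).
\]
As $\rho(N(v))$ is a sum of at most $R$ products, $r(A(v)-\chi(v))\le R$.
\end{proof}

The difference of two choices of $\chi$ has values of rank at most $2R$. The following proposition therefore completes the proof.

\begin{proposition}
Let $2\le d<p$. A linear map $P:V\to M^d$ has finite rank if and only if $\sup_v r(P(v))<\infty$.
\end{proposition}

\begin{proof}
The forward implication is clear. For the converse, \eqref{polar} gives $K$ with $\|\widetilde{P(v)}\|\le K$ for all $v$. It suffices to show that the image of $P$ lies in an ideal $(x_1,\dots,x_l)$. Indeed, sorting monomials by their first variable then gives $P(v)=\sum_{i\le l}Q_i(v)x_i$ with $Q_i$ linear.

Suppose there is no such $l$. Then for any $n$ we can choose $0=l_0<\dots<l_n$ and $P_1,\dots,P_n$ in the image of $P$ with
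\[
P_i\in k[x_1,\dots,x_{l_i}],\qquad P_i\notin(x_1,\dots,x_{l_{i-1}}).
\]
Choose $w=(w_1,\dots,w_d)\in(k^{l_n})^d$ at random, and let $\theta$ be the probability that all the $\tilde P_i(w)$ vanish. The first $l_{i-1}$ coordinates of the $w_j$ determine $\tilde P_1(w),\dots,\tilde P_{i-1}(w)$. Once these coordinates are fixed, $\tilde P_i(w)$ is affine in the remaining part of each $w_j$, and its $d$-linear part is nonzero. So $\theta\le(1-2^{-d})^n$ by \eqref{zeros}.

Let $\psi$ be a nontrivial character of $k$. If $T=\sum_{j=1}^KQ_jB_j$ is a sum of products with $w_d$ occurring in each $B_j$, then
\begin{equation}\label{bias}
\mE_w\psi(T(w))=\Pr\big(T(w_1,\dots,w_{d-1},\cdot)=0\big)\ge\Pr(Q_1=\dots=Q_K=0)\ge p^{-K}.
\end{equation}
For the last inequality, choose $w_1,\dots,w_{d-1}$ in turn, and note that each $Q_j$ imposes one homogeneous linear condition on the last of its arguments. Every linear combination of the $\tilde P_i$ has partition rank at most $K$, so
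\[
\theta=\mE_{a\in k^n}\,\mE_w\,\psi\Big(\sum_ia_i\tilde P_i(w)\Big)\ge p^{-K}.
\]
For large $n$ the two estimates of $\theta$ contradict each other.
\end{proof}

\end{document}
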